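\documentclass[aps,pra,onecolumn,amsfonts,amssymb,amsmath,10pt]{revtex4-1}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Logarithmic density dependence of spin relaxation in a one-dimensional large-spin Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we determine analytically how the collisional damping of spin oscillations in a one-dimensional (1D) large-spin Fermi gas depends on density. Numerical solutions of a quantum Boltzmann equation have indicated a sub-linear growth. Within kinetic theory, we prove that the growth is logarithmic. For any spin, state and magnetic field, the collision integral is bounded by the logarithm of the density, and this order cannot be improved. In a harmonically trapped spin-3/2 gas, entropy production removes the spin coherence on the corresponding time scale, whatever the initial rotation angle. At high density the collision integral reduces to a cubic term that is local in phase space. From it we obtain the full non-linear relaxation, with an error bound, for the uniform gas and, in two limits of the Zeeman energy, for the largest-amplitude oscillation in the trap. The damping rate follows explicitly for all temperatures. It is set by the difference of the scattering lengths and stays finite at zero temperature.
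\end{abstract}

\maketitle

\section{Introduction}

Spinor quantum gases allow coherent dynamics and irreversible relaxation to be observed in the same isolated system. For fermions with large spin \cite{Ho1999,Wu2003}, experiments have revealed collective oscillations of the spin populations, their damping, and a redistribution of the atoms among all spin states \cite{Krauser2014,Ebling2014}. The oscillations are a mean-field effect, whereas the other two processes involve collisions. Their competition depends on the dimension of the gas, which can be reduced to one by a tight transverse confinement \cite{Olshanii1998}.

Ebling and Eckardt \cite{EE} studied this competition in 1D by integrating a quantum Boltzmann equation for a trapped spin-3/2 gas of 40 to 400 atoms. They found that the damping rate grows sub-linearly with the density $n$, so that coherent processes prevail in a dense gas, in contrast to three dimensions. They also found a weak dependence on the magnetic field and a maximum as a function of temperature. The law behind the sub-linear growth was left open.

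Related work concerns linear spin drag in 1D \cite{Polini2007,Rainis2008}, matrix-valued Boltzmann equations and their H-theorem \cite{Fuerst2012,Fuerst2015}, and the kinetics of two-component classical waves \cite{Suret2010,Zanaglia2026}. The singularity of the 1D collision kernel at small relative momentum is known, and was treated with a cutoff in Ref.~\cite{Ebling2014}. Young, Lloyd and von Keyserlingk \cite{Young2025} have argued that the divergence of the golden rule in 1D enhances the quasiparticle decay rate of lattice fermions at non-zero temperature by a logarithm of the coupling. The idea of a logarithmic enhancement is therefore not new. Their result concerns a single-particle lifetime in equilibrium, however, and does not determine the decay of a collective spin far from equilibrium.

In this paper we solve that problem at high density. We first show that, for any spin and any state, the collision rate grows at most like $\ln n$. We then show that the coherence of the trapped spin-3/2 gas is indeed lost after a time of order $1/\ln n$. Finally, we find the coefficient of the logarithm and the whole decay curve, by a reduction similar in spirit to Landau's for Coulomb collisions \cite{Landau1936}. All results are statements about the kinetic equation specified in Sec.~\ref{sec:kin}. The proofs are given in the appendices.

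\section{System}

We consider fermions of spin $F$ and mass $M$ in a tube, and set $\hbar=M=k_B=1$. The Hamiltonian is
\begin{equation}
H=\sum_i\left[\frac{p_i^2+\omega^2x_i^2}{2}+QF_{z,i}^2\right]+\sum_{i<j}V_{ij}\,\delta(x_i-x_j),\qquad V=\sum_{J\ \mathrm{even}}g_JP_J .
\end{equation}
Here $Q$ is the quadratic Zeeman splitting and $P_J$ projects a pair onto total spin $J$. The couplings $g_J=2\omega_\perp a_J$ are fixed by the scattering lengths $a_J$ and the transverse frequency $\omega_\perp$. We write $g=\max_J|g_J|$ and $c=g/2$, so that $c$ is an inverse 1D scattering length.

The state is described by the matrix-valued Wigner function $W(x,p)$. We normalize it such that the Pauli principle reads $0\le W\le1$ and the density is $n=\int\Tr W\,dp/2\pi$. As in Ref.~\cite{EE}, the gas starts as a balanced mixture of $m=\pm1/2$, rotated by an angle $\theta$:
\begin{equation}
\label{init}
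W(x,p)=f\,\Pi_\theta,\qquad f=\frac1{e^{(\varepsilon-\mu)/T}+1},\qquad\varepsilon=\frac{p^2+\omega^2x^2}{2},
\end{equation}
where $\Pi_\theta$ is the rotated projector onto $m=\pm1/2$. The Fermi energy is $E_F=T_F=k_F^2/2$, with $k_F^2=N\omega$ for $N$ trapped atoms and $k_F=\pi n/2$ for a uniform gas ($\omega=0$). At fixed $T/T_F$ the peak density is proportional to $k_F$. Averages over the initial distribution are denoted by $\langle h\rangle=\int hf/\int f$.

\section{Kinetic Theory}
\label{sec:kin}

The Boltzmann equation reads
\begin{equation}
\label{boltz}
(\partial_t+\partial_0)W+i\left[QF_z^2+V^{\rm mf},W\right]=C[W],\qquad V^{\rm mf}=2\int\frac{dp}{2\pi}\Tr_2\left[V(1\otimes W)\right],
\end{equation}
where $\partial_0=p\,\partial_x-\omega^2x\,\partial_p$ and $\Tr_2$ is the trace over the second spin. Collisions are governed by the 1D T-matrix
\begin{equation}
\cT(k)=\sum_{J\ \mathrm{even}}u_J(k)P_J,\qquad u_J(k)=\frac{g_J|k|}{|k|+ig_J/2}.
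\end{equation}
We decompose $\cT=\sum_\Omega\cT_\Omega$ and $V=\sum_\Omega V_\Omega$ into the parts that raise the Zeeman energy of a pair by $\Omega$. With momenta $p_{1,2}=\bar p\pm k$ and $p_{3,4}=\bar p\pm k'$, the collision integral is
\begin{equation}
\label{coll}
C[W](p_1)=\frac1\pi\sum_\Omega\int dk\,dk'\,\delta(k^2-k'^2+\Omega)\,\Tr_2\left[\{\cT_\Omega X'\cT_\Omega^\dagger,Y\}-\{\cT_{-\Omega}^\dagger Y'\cT_{-\Omega},X\}\right].
\end{equation}
Here $X=W_1\otimes W_2$ and $Y=(1-W_1)\otimes(1-W_2)$ with $W_i=W(x,p_i)$, and $X',Y'$ are the same products for $p_3,p_4$. The T-matrix is evaluated at $k_>=\max(|k|,|k'|)$.

This is the kinetic equation of Ref.~\cite{EE} with three modifications. First, we omit the mean-field correction to the trapping force, which is of relative order $gn/E_F\sim c/k_F$. Second, we keep the secular part of the collision integral, with a common argument for the two T-matrices. The omitted terms oscillate at Zeeman frequencies, which are large compared to the damping rate when the oscillations are well resolved. Third, Pauli blocking enters through $Y$ in place of the shielding factor $Y-X$ \cite{Boercker1979}. The two choices agree for a Hermitian T-matrix, and only the Hermitian limit $\cT\to V$ contributes to the logarithm below. With our choice, $C=\{G,1-W\}-\{L,W\}$ with non-negative matrices $G$ and $L$, so that $0\le W\le1$ is preserved.

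In what follows, $\|\cdot\|$ is the operator norm, $\|W\|_1=\int\|W\|\,dp$, and $\var W$ is the total variation of $W$ in $p$. The letter $K$ denotes positive constants that do not depend on the density and may change from line to line.

\emph{Result 1.} For every $0\le W\le1$ and every $Q$,
\begin{equation}
\label{upper}
\|C[W](x,p)\|\le Kg^2\left[1+\ln\left(1+n(x)/c\right)\right],
\end{equation}
with $K$ depending only on $F$. If moreover $n(x)\le k_F$, then
\begin{equation}
\label{local}
\|C[W]-C_{\rm loc}(W)\|_1\le Kg^2\left(n+k_F\var W\right),
\end{equation}
where
\begin{equation}
\label{cloc}
C_{\rm loc}(W)=\frac2\pi\sum_\Omega\Lambda_\Omega\Tr_2\left[\{V_\Omega XV_\Omega^\dagger,Y\}-\{V_\Omega YV_\Omega^\dagger,X\}\right],\qquad\Lambda_\Omega=\ln\left(1+\frac{k_F}{c+\sqrt{|\Omega|}}\right),
\end{equation}
and all factors of $W$ in Eq.~(\ref{cloc}) are taken at the same point $(x,p)$.

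The proof is given in Appendix~\ref{appA}. The bound (\ref{upper}) does not rely on our three modifications and also holds for the collision integral of Ref.~\cite{EE}. Along an orbit in the trap, only collisions can change the eigenvalues of $W$, so Eq.~(\ref{upper}) limits every incoherent process. We write $\Lambda=\Lambda_0$ and assume $\Lambda\ge1$ from now on.

The error in Eq.~(\ref{local}) contains no logarithm. A dense gas is therefore dominated by collisions between atoms of nearly equal momentum. In a uniform gas of any spin, $\var W$ grows at most by a factor $e^{Kg^2\Lambda t}$, so this remains true on the collisional time scale.

The logarithm is attained by the initial state (\ref{init}). Let $\psi$ be the antisymmetric pair state formed from the two occupied spin states. Inserting Eq.~(\ref{init}) into Eq.~(\ref{cloc}), we find that collisions remove atoms from these two states at a rate per atom
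\begin{equation}
\label{sharp}
\Gamma\ge\frac\Lambda\pi\,\langle f(1-f)\rangle\left(\langle\psi|V_0^2|\psi\rangle-\langle\psi|V_0|\psi\rangle^2\right)-Kg^2 .
\end{equation}
For any $F$ and fixed $T/T_F>0$, this grows like $\ln n$ unless $\psi$ is an eigenstate of $V_0$.

\section{Spin Dynamics}

We now take $F=3/2$, the case simulated in Ref.~\cite{EE}, and assume $g_0\ne g_2\ne0$. We define
\begin{equation}
\delta g=g_0-g_2,\qquad\Delta=4Q,\qquad\kappa=\frac{(\delta g)^2}{8\pi},\qquad\tau=\kappa\Lambda t,\qquad\lambda=\frac{\Lambda_\Delta}{\Lambda}\in[0,1].
\end{equation}
As shown in Appendix~\ref{appB}, the four spin states factorize into a pseudo-spin $\bm\sigma$ and a two-valued flavor. The value $\sigma_z=+1$ corresponds to $m=\pm1/2$, and $\sigma_z=-1$ to $m=\pm3/2$. The kinetic equation preserves the form
\begin{equation}
\label{pseudo}
W=w\otimes1,\qquad w=\tfrac12(\nu+\bm s\cdot\bm\sigma).
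\end{equation}
Initially $\nu=f$ and $\bm s=f(\sin\Theta,0,\cos\Theta)$, where $\cos\Theta=(3\cos^2\theta-1)/2$. The commutator in Eq.~(\ref{boltz}) produces a torque $\bm B\times\bm s$, with
\begin{equation}
\label{field}
\bm B=-\frac\Delta2\bm e_z-g_2\bm S+\frac{\delta g}2(S_x,-S_y,S_z),\qquad\bm S=\int\frac{dp}{2\pi}\,\bm s .
\end{equation}
This torque changes the population difference $N_{1/2}-N_{3/2}=\int S_z\,dx$ at the rate $\delta g\int S_xS_y\,dx$. The oscillations are thus driven by the transverse part $\bm s_\perp=(s_x,s_y)$. We measure it by
\begin{equation}
R(t)=\int|\bm s_\perp|\,dx\,dp\Big/\int f\,dx\,dp .
\end{equation}
Since the modulus is taken before integrating, $R$ is not reduced when different parts of the cloud precess out of phase.

\emph{Result 2.} Consider any finite-energy solution of the form (\ref{pseudo}) in the harmonic trap, for any $\theta$ and $\omega$ and with the full mean field (\ref{field}). For $\tau\le E_F/|\Delta|$,
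\begin{equation}
\label{lower}
\frac1N\int dx\,\|C[W]\|_1\le K\kappa\Lambda,\qquad\frac1t\int_0^tR(t')^6\,dt'\le K\left(\frac1\tau+\frac1\Lambda\right),
\end{equation}
with $K$ depending only on $g_0/g_2$ and $T/T_F$.

The proof is given in Appendix~\ref{appC}. At fixed magnetic field, the allowed range of $\tau$ grows without limit with the density. The first inequality shows that collisions have little effect for $\tau\ll1$. The second shows that, in a dense gas and on time average, the coherence has disappeared for $\tau\gg1$.

To obtain the decay curve itself, we turn to the Zeeman-dominated regime, in which Ref.~\cite{EE} extracts its damping rates. For $|\Delta|\gg|\delta g|n$, the counter-rotating part $\delta g(S_x,-S_y,0)/2$ of the field averages out. We drop it from the evolution and call the remainder the secular mean field. To first order in the dropped term, a spin with spatially uniform azimuth produces a population oscillation at a frequency close to $|\Delta|$, with amplitude
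\begin{equation}
\label{amp}
\mathcal A(t)=\left|\frac{\delta g}{2\Delta}\right|\int dx\,|\bm S_\perp|^2 .
\end{equation}
The local collision term (\ref{cloc}) leaves $\nu$ unchanged. With $\varphi=\nu(2-\nu)$, it changes $\bm s$ at the rate $\bm G(\nu,\bm s)$, where
\begin{align}
\bm G_\perp&=-\kappa\Lambda\left[\varphi+s_\perp^2-s_z^2+\lambda(\varphi+3s_z^2)\right]\bm s_\perp,\nonumber\\
G_z&=-4\kappa\Lambda\lambda\,(\varphi+s_z^2)\,s_z .\label{G}
\end{align}

\emph{Result 3.} Use the secular mean field and fix $\tau_*$. In the two cases below, for $\tau\le\tau_*$ and up to a common rotation of all pseudo-spins about $\bm e_z$,
\begin{equation}
\label{error}
\int\left\|w-\tfrac12(f+r\,\bm e\cdot\bm\sigma)\right\|\le\frac K\Lambda\int f,
\end{equation}
with $K$ depending only on $\tau_*$ and $g_0/g_2$.

(a) In a uniform gas with arbitrary $\theta$, $T$ and $\Delta$, the integrals run over $p$. The length $r(p,t)$ and the common direction $\bm e(t)$ obey
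\begin{equation}
\label{limit}
\partial_tr=\bm e\cdot\bm G(f,r\bm e),\qquad\frac{d\bar{\bm S}}{dt}=\int\frac{dp}{2\pi}\,\bm G(f,r\bm e),\qquad\bm e=\frac{\bar{\bm S}}{|\bar{\bm S}|},
\end{equation}
with $r=f$ and $\bar{\bm S}=\bm S$ at $t=0$.

(b) In a trap with arbitrary $\omega$ and $T$, the integrals run over $x$ and $p$. Let $\cos^2\theta=1/3$, the angle that maximizes $\mathcal A(0)$. Let the Zeeman energy released in a collision be either negligible ($\Omega$ dropped from the delta function, $\lambda=1$) or infinitely large (only $\Omega=0$ kept, $\lambda=0$). Then $\bm e=\bm e_x$ and
\begin{equation}
\label{closed}
r^2=\frac{bf^2}{(b+f^2)e^{2b\tau}-f^2},\qquad b=(1+\lambda)f(2-f).
\end{equation}

The proof is given in Appendix~\ref{appD}. The estimate (\ref{error}) holds although the mean-field phase $gnt$ accumulated during the decay diverges with density. In case (a), the exchange field $-g_2\bm S$ keeps spins of different momenta parallel, a mechanism familiar from spin self-rephasing \cite{Deutsch2010}. For $\cos^2\theta=1/3$, Eq.~(\ref{closed}) also solves Eq.~(\ref{limit}), for every $\lambda$.

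\section{Coherent versus incoherent processes}

The decay is not exponential, so we define the damping rate by the initial slope, $\gamma=-\dot{\mathcal A}(0)/\mathcal A(0)$. For the uniform gas with fixed $\sin\Theta\ne0$, Eqs.~(\ref{local}) and (\ref{G}) give, with units restored,
\begin{equation}
\label{rate}
\gamma=\frac{M(g_0-g_2)^2}{4\pi\hbar^3}\Big\{2(1+\lambda)\langle f\rangle+\left[(3\lambda-2)\cos^2\Theta-\lambda\right]\langle f^2\rangle\Big\}\ln\frac{\hbar^2n}{Mg}+O\!\left(\frac{Mg^2}{\hbar^3}\right).
\end{equation}
The expression in braces is positive, and the averages depend only on $T/T_F$. By Eq.~(\ref{error}), the inverse half-life of the oscillation is also of order $\kappa\Lambda$. The ratio of the damping rate to the mean-field frequency therefore behaves as
\begin{equation}
\frac{\gamma}{|\delta g|n}\propto\frac{|\delta g|\ln(n/g)}{n}.
\end{equation}
The $SU(4)$-symmetric part of the interaction is usually much larger than $\delta g$, but at leading order it enters only through the argument of the logarithm.

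The magnetic field enters only through $\lambda$, and hence logarithmically. As long as $|\Delta|\lesssim c^2$, spin-changing collisions contribute to the damping at the same order as spin-conserving ones.

Equation~(\ref{rate}) also gives the dependence on temperature at fixed density. For spin-conserving collisions alone ($\lambda=0$) and a small angle, its leading term is $4\kappa\Lambda\langle f(1-f)\rangle$. This behaves as $\kappa\Lambda T/T_F$ for $T\ll T_F$ and as $4\kappa\Lambda\sqrt{2T_F/\pi T}$ for $T\gg T_F$. It thus has a maximum, like the numerical rate of Ref.~\cite{EE}. In general, however, Pauli blocking does not remove the damping. At $T=0$ the leading term is
\begin{equation}
\gamma=2\kappa\Lambda\left[2\sin^2\Theta+\lambda(1+3\cos^2\Theta)\right],
\end{equation}
because pairs can scatter into the two empty spin states.

In the trap, Eq.~(\ref{closed}) yields the high-density limit of the complete decay curve:
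\begin{align}
\frac{\mathcal A(t)}{\mathcal A(0)}=R^2&=\frac{1+\lambda}{(2+\lambda)e^{2(1+\lambda)\tau}-1}&&(T=0),\\
R&=\frac T{T_F}\int_0^{f(\varepsilon=0)}\frac{r\,df}{f(1-f)}&&(T>0).
\end{align}
For large $\tau$, the last integral is dominated by small $f$, where $r\simeq fe^{-2(1+\lambda)f\tau}$. The limiting curve thus has an algebraic tail, $R\simeq T/[2(1+\lambda)T_F\tau]$. It is carried by atoms in the thermal wings, which find few partners of similar momentum.

In case (b) we can also go beyond the logarithm. At any density, the exact solution has the form $\bm s=s\,\bm e_x$ in the rotating frame and satisfies
\begin{equation}
\label{exact}
\frac d{dt}\int s\,dx\,dp=-\frac\kappa2\int dx\,dp\,dk\,\frac{|k|^3\,s(x,p)\,[b+s^2](x,p-2k)}{(k^2+g_0^2/4)(k^2+g_2^2/4)} .
\end{equation}
For $T=0$, $k_F\gg c$ and $|\delta g|\ll g$, this gives
\begin{equation}
\label{const}
-\dot R(0)\simeq(2+\lambda)\,\kappa\left[\ln\frac{k_F}{2c}-1\right].
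\end{equation}
The $^{40}$K parameters of Ref.~\cite{EE} correspond to $\kappa\approx3.4\,\mathrm s^{-1}$ and $k_F/c$ between about 6 and 20. In that range the constant is comparable to the logarithm, and Eq.~(\ref{exact}) should be used for quantitative estimates.

\section{Conclusion}

We have shown that the sub-linear growth of the collision rate in a 1D large-spin Fermi gas is logarithmic. The upper bound holds for every spin and every state, and the trapped spin-3/2 gas loses its coherence on the corresponding time scale. In the Zeeman-dominated regime we obtained the non-linear decay curve, together with its dependence on the rotation angle, temperature and magnetic field in the uniform gas.

Two questions remain open. For general angles in the trap, the mean field creates a spin texture, and we have the bounds (\ref{lower}) but not the decay curve. Furthermore, we have not derived the kinetic equation from the many-body dynamics. Like that of Ref.~\cite{EE}, it neglects medium corrections to the scattering amplitude and to the energy balance of a collision. These could change the cutoff at small relative momentum, and with it the coefficient of $\ln n$.

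\appendix

\section{Estimates for the collision integral}
\label{appA}

Let $k_<=\min(|k|,|k'|)$, so that $k_>^2=k_<^2+|\Omega|$ on the energy shell. For each of the four choices of the signs of $k$ and $k'$, the measure $dk\,dk'\,\delta(k^2-k'^2+\Omega)$ equals one half of
\begin{equation}
\label{measure}
\frac{dk_<}{k_>}=\frac{dk_>}{k_<}=\frac{d(k_>+k_<)}{k_>+k_<}.
\end{equation}
Taking the $\Omega$ component of an operator is an average over unitary conjugations with a phase factor, and does not increase its norm. Hence
\begin{equation}
\label{tbound}
\|\cT_\Omega\|\le g\min(1,k_>/c),\qquad\|\cT_\Omega-V_\Omega\|\le gc/k_> .
\end{equation}

\emph{Upper bound.} Put $\rho_i=\Tr W_i\le2F+1$. Since $\|Y\|,\|Y'\|\le1$, Eq.~(\ref{upper}) follows once we show, at fixed $p_1$,
\begin{equation}
\label{key}
\int dk\,dk'\,\delta(k^2-k'^2+\Omega)\min(1,k_>^2/c^2)\,(\rho_2+\rho_3\rho_4)\le K\left[1+\ln(1+n/c)\right].
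\end{equation}
We distinguish three cases and use Eq.~(\ref{measure}) in each.
\begin{itemize}
\item In the term $\rho_3\rho_4$, one of $p_3,p_4$ lies at distance $y=k_>+k_<$ from $p_1$. We bound the other factor by $2F+1$. The weight is at most $dy/\max(y,c)$.
\item In the term $\rho_2=\rho(p_1-2k)$ with $|k|=k_<$, we take $y=k_<$. The weight has the same bound.
\item In the term $\rho_2$ with $|k|=k_>$, we take $y=k_>-\sqrt{|\Omega|}$. Then $k_<^2\ge yk_>$, and the weight is at most $h(y)\,dy$ with $h(y)=[y\max(y,c)]^{-1/2}$.
\end{itemize}
All three weights are bounded by $h(y)\,dy$, and the argument of $\rho$ is linear in $y$ with slope $\pm1$ or $\pm2$. The range $y\le c+n$ contributes at most $(2F+1)[2+\ln(1+n/c)]$. The remaining range contributes at most $2\pi n/(c+n)$. This proves Eq.~(\ref{key}).

Each term in the collision integral of Ref.~\cite{EE} consists of such a delta function, two amplitudes evaluated at $k$ or $k'$, a bounded shielding factor, and an element of $X$ or $X'$. The same estimate therefore applies to it.

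\emph{Stability.} Let $W$ and $\bar W$ obey the Pauli bound and have densities at most $n$. In $C[W]-C[\bar W]$ we replace one factor at a time. Each resulting term contains $W_i-\bar W_i$ for one $i$. It also contains the occupation of the other atom of the same pair, or the occupations of both atoms of the other pair. After integration over $p_1$ and summation over $\Omega$, the measure is symmetric under $k\to-k$ and $k\leftrightarrow k'$. We may thus take $i=1$, and Eq.~(\ref{key}) gives
\begin{equation}
\label{lip}
\|C[W]-C[\bar W]\|_1\le Kg^2\left[1+\ln(1+n/c)\right]\|W-\bar W\|_1 .
\end{equation}
In a uniform gas, $W(p+a)$ and $W(p)$ solve the same equation with the same mean field. The commutator preserves the norm of their difference, so Eq.~(\ref{lip}) gives $\var W(t)\le e^{Kg^2\Lambda t}\var W(0)$.

\emph{Local form.} We prove Eq.~(\ref{local}) in four steps.

(i) For $k_<>k_F$, the measure (\ref{measure}) is at most $d|k|/k_F$, and also at most $d|k'|/k_F$. The integrand is at most $Kg^2(\rho_1\rho_2+\rho_3\rho_4)$. This region contributes at most $Kg^2n^2/k_F\le Kg^2n$.

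(ii) For $k_<\le k_F$, we replace $p_2,p_3,p_4$ by $p_1$. Each shift is at most $2k_>$, and $\|W(\cdot+a)-W\|_1\le|a|\var W$. The error is at most
\begin{equation}
Kg^2\var W\int_0^{k_F}\frac{dk_<}{k_>}\,k_>=Kg^2k_F\var W .
\end{equation}

(iii) We replace $\cT$ by $V$ for $k_>>c$, and by zero otherwise. By Eq.~(\ref{tbound}), the error is at most $Kg^2n\int_0^\infty\min(1/c,\,c/k_<^2)\,dk_<\le Kg^2n$.

(iv) Since $V_{-\Omega}^\dagger=V_\Omega$, what remains is Eq.~(\ref{cloc}) with $\Lambda_\Omega$ replaced by $\int_0^{k_F}\mathbf 1(k_>>c)\,dk_</k_>$. Put $a=c+\sqrt{|\Omega|}$, so that $\Lambda_\Omega=\int_0^{k_F}dk_</(k_<+a)$. The range $k_<\le a$ contributes at most 2 to either integral. For $k_<>a$, the integrands differ by at most $a/k_<^2$. The two integrals thus differ by at most 3, which completes the proof.

In the trap, $f\le1$ and $\int f\,d\varepsilon=E_F$ imply $\int f(0,p)\,dp=\int f\sqrt{2/\varepsilon}\,d\varepsilon\le2k_F$. The initial state therefore satisfies
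\begin{equation}
\label{trapvar}
n(x)\le k_F,\qquad k_F\int dx\,\var f=2k_F\int dx\,f(x,0)\le4N .
\end{equation}

\emph{Sharpness.} For $W=f\Pi$ with $\Pi=\Pi_\theta$, we have $V_\Omega XV_\Omega^\dagger=f^2V_\Omega|\psi\rangle\langle\psi|V_\Omega^\dagger$. The loss term does not contribute to the empty states, so
\begin{equation}
\Tr[(1-\Pi)C_{\rm loc}]=\frac{4f^2}\pi\sum_\Omega\Lambda_\Omega\langle\psi|V_\Omega^\dagger\left[(1-\Pi)\otimes(1-f\Pi)\right]V_\Omega|\psi\rangle .
\end{equation}
All terms are non-negative, and we keep $\Omega=0$. On antisymmetric states, the expectation value of the square bracket is at least that of $\frac12(1-f)(1-|\psi\rangle\langle\psi|)$. Integrating, dividing by the number of atoms, and using Eqs.~(\ref{local}) and (\ref{trapvar}) gives Eq.~(\ref{sharp}).

\section{Derivation of the pseudo-spin equations}
\label{appB}

The five quadrupole operators of a spin 3/2 form a Clifford algebra \cite{Wu2003}. In particular, the quadrupole operators $\sigma_z=5/4-F_z^2$ and $2\Pi_\theta-1$ square to one and have the anticommutator $2\cos\Theta$. We can thus write $2\Pi_\theta-1=\sigma_z\cos\Theta+\sigma_x\sin\Theta$, with a quadrupole operator $\sigma_x$ that squares to one and anticommutes with $\sigma_z$. Together with $\sigma_y=-i\sigma_z\sigma_x$, these are Pauli matrices, which define the factorization $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$.

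On the $J=0$ state, a quadrupole operator has the same effect on either atom. Hence $\sigma_z\otimes\sigma_z=\sigma_x\otimes\sigma_x=1$ on this state. Its pseudo-spin part is therefore $|0_y\rangle=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$, where $|0_{\bm a}\rangle$ denotes the triplet state with zero projection on the axis $\bm a$. By antisymmetry, its flavor part is the singlet, with projector $\pi_s$. With $A=P_0+P_2$ and $d=u_0-u_2$, we obtain
\begin{gather}
\cT_0=u_2A+\frac d4(1+\sigma_z\otimes\sigma_z)\pi_s,\qquad\cT_\Delta=\frac d2|{\downarrow\downarrow}\rangle\langle{\uparrow\uparrow}|\pi_s,\qquad\cT_{-\Delta}=\frac d2|{\uparrow\uparrow}\rangle\langle{\downarrow\downarrow}|\pi_s,\label{T32}\\
|d|^2=\frac{(\delta g)^2k^4}{(k^2+g_0^2/4)(k^2+g_2^2/4)}.\label{d2}
\end{gather}
All terms are invariant under flavor rotations, so the form (\ref{pseudo}) is preserved. The identities $2\Tr_2[A(1\otimes W)]=\Tr W-W$ and $\Tr_2[P_0(1\otimes W)]=\frac14w^T\otimes1$ give Eq.~(\ref{field}).

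To find the local term, let $I[U]=\Tr_2[\{UXU,Y\}-\{UYU,X\}]$ for Hermitian $U$, with all momenta equal. Take $U=P_0$, and put $\tilde\nu=2-\nu$, $q=s_x^2-s_y^2+s_z^2$ and $\bm s'=(s_x,0,s_z)$. Then
\begin{equation}
P_0XP_0=\frac{\nu^2+q}4P_0,\qquad\Tr_2\{P_0,X\}=\frac14\{w,w^T\}=\frac{\nu^2+q}8+\frac\nu4\,\bm s'\cdot\bm\sigma .
\end{equation}
The same formulas hold for $Y$, with $\nu\to\tilde\nu$ and $\bm s\to-\bm s$. The scalar parts cancel in $I$, leaving $I[P_0]=-\frac18(\varphi+q)\,\bm s'\cdot\bm\sigma$. After a pseudo-spin rotation, $U=|0_{\bm a}\rangle\langle0_{\bm a}|\pi_s$ thus contributes
\begin{equation}
\label{axis}
-\tfrac14\left[\varphi+s^2-2(\bm s\cdot\bm a)^2\right]\left[\bm s-(\bm s\cdot\bm a)\bm a\right]
\end{equation}
to the rate of change of $\bm s$.

Since $[X,Y]=0$, adding to $U$ a Hermitian operator that commutes with $X$, $Y$ and $U$ does not change $I[U]$. Up to such operators, $V_0=-\frac12\delta g\,|0_z\rangle\langle0_z|\pi_s$ and $V=\delta g\,P_0$. The term $\Omega=0$ therefore contributes $-(\delta g)^2(\varphi+s_\perp^2-s_z^2)\bm s_\perp/16$.

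The sum over all $\Omega$ with equal weights is the average of $I[V]$ over rotations of $V$ about $\bm e_z$. Averaging Eq.~(\ref{axis}) over $\bm a$ in the $xy$ plane, we find that this sum contributes
\begin{equation}
-\frac{(\delta g)^2}{16}\left[(2\varphi+s_\perp^2+2s_z^2)\,\bm s_\perp+4(\varphi+s_z^2)\,s_z\bm e_z\right].
\end{equation}
The difference of the two results is the contribution of $\Omega=\pm\Delta$. Inserting the factors $2\Lambda_\Omega/\pi$ gives Eq.~(\ref{G}).

\section{Entropy production in the trap}
\label{appC}

\emph{Energy and entropy.} Let $E=\int\varepsilon\Tr W\,dx\,dp/2\pi$. The Pauli principle implies $\int n^3dx\le KE$. We use Eq.~(\ref{lip}) with $\bar W=0$, together with $1+\ln(1+n/c)\le K\Lambda(1+n^2/k_F^2)$, to obtain
\begin{equation}
\label{cint}
\int dx\,\|C[W]\|_1\le Kg^2\Lambda\,(N+E/E_F).
\end{equation}
Only collisions change $E$, and they conserve the sum of $E$ and the Zeeman energy. Hence $|\dot E|\le K|\Delta|g^2\Lambda(N+E/E_F)$. It follows that $E\le K_1NE_F$ for $\tau\le E_F/|\Delta|$, with a constant $K_1\ge1$. Equation~(\ref{cint}) then gives the first inequality in Eq.~(\ref{lower}).

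The entropy is $\mathcal S=\int\Tr\eta(W)\,dx\,dp/2\pi$, with $\eta(z)=-z\ln z-(1-z)\ln(1-z)$. From $\eta(z)\le z\varepsilon/E_F+e^{-\varepsilon/E_F}$ we obtain
\begin{equation}
\label{sbound}
0\le\mathcal S\le E/E_F+2N\le KN .
\end{equation}

\emph{Production by a pair.} The left side of Eq.~(\ref{boltz}) conserves $\mathcal S$. For the collisions we use the eigenbases of $W$, as in the H-theorem of Ref.~\cite{Fuerst2015}. Let $\alpha$ and $\beta$ label product eigenvectors of $X$ and $X'$. We symmetrize in the first two atoms, and interchange the two pairs in the loss term. This gives
\begin{equation}
\dot{\mathcal S}=\frac1{2\pi^2}\sum_\Omega\int dx\,d\bar p\,dk\,dk'\,\delta(k^2-k'^2+\Omega)\sum_{\alpha\beta}|\langle\alpha|\cT_\Omega|\beta\rangle|^2\,a\ln\frac a{a'},
\end{equation}
where $a=X'_\beta Y_\alpha$ and $a'=Y'_\beta X_\alpha$. By Eq.~(\ref{T32}), $\cT_{-\Delta}$ equals $\cT_\Delta^\dagger$ up to a phase. The terms $\Omega=\pm\Delta$ therefore combine into $(a-a')\ln(a/a')\ge0$, and we discard them.

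For $\Omega=0$, the two roots $k'=\pm k$ contribute equally, because $\cT_0$ acts only on antisymmetric spin states. We can thus set $X'=X$ and $Y'=Y$, and the measure becomes $dp_1dp_2/|p_1-p_2|$. Since $\cT_0$ is not Hermitian, we use the elementary inequality
\begin{equation}
\label{elem}
a\ln(a/a')\ge(a-a')+(\sqrt a-\sqrt{a'})^2 .
\end{equation}

The first term sums to $\Tr[\cT_0X\cT_0^\dagger Y-\cT_0Y\cT_0^\dagger X]$. Writing $\cT_0=u_2A+dA'$ with Hermitian $A'$, this equals $-4\operatorname{Im}(u_2d^*)\operatorname{Im}\Tr[AXA'Y]$. Its modulus is at most $Kg^2\min(|k|/c,\,c/|k|)\rho_1\rho_2$. Its total contribution to $\dot{\mathcal S}$ is therefore bounded by $Kg^2N$, without a logarithm.

The second term is non-negative, so we may keep selected transitions. Let $w(p_i)$ have eigenvalues $w_i^+\ge w_i^-$ and eigenvectors $|\pm_i\rangle$. We keep only $|{+_1+_2}\rangle\to|{-_1-_2}\rangle$. Put $\xi_i^2=w_i^+(1-w_i^-)$ and $\zeta_i^2=w_i^-(1-w_i^+)$, with $\xi_i,\zeta_i\ge0$. Then $\xi_i^2-\zeta_i^2=|\bm s_i|$, and
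\begin{equation}
(\sqrt a-\sqrt{a'})^2=(\xi_1\xi_2-\zeta_1\zeta_2)^2\ge(\xi_1^2-\zeta_1^2)(\xi_2^2-\zeta_2^2)=|\bm s_1||\bm s_2| .
\end{equation}
The amplitude of this transition is $v+z$ in the flavor singlet, and $-v$ in each of the three triplet states. Here
\begin{equation}
v=\frac{u_2}2\langle-_1|+_2\rangle\langle-_2|+_1\rangle,\qquad z=\frac d4\langle-_1|\sigma_z|+_1\rangle\langle-_2|\sigma_z|+_2\rangle .
\end{equation}
We have $|v+z|^2+3|v|^2\ge\frac34|z|^2$ and $|\langle-_i|\sigma_z|+_i\rangle|=|\bm s_{\perp i}|/|\bm s_i|$. The transition thus contributes at least $\frac3{64}|d|^2\phi_1\phi_2$, where $\phi=s_\perp^2/|\bm s|\le\min(1,\nu)$. By Eq.~(\ref{d2}), $|d|^2\ge(\delta g)^2/4$ for $|k|\ge c$. Hence
\begin{equation}
\label{prod}
\dot{\mathcal S}\ge\frac\kappa K\int dx\,dp_1\,dp_2\,\frac{\phi_1\phi_2}{\max(|p_1-p_2|,2c)}-K\kappa N .
\end{equation}
We have added the region $|p_1-p_2|<2c$, whose contribution is absorbed in the last term.

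\emph{Sum over scales.} The next step requires no smoothness of the solution. We write
\begin{equation}
\frac1{\max(|q|,2c)}=\int_{2c}^\infty\frac{d\ell}{\ell^2}\,\mathbf 1(|q|\le\ell).
\end{equation}
For $\ell\le p_*$, the interval $|p|\le p_*$ can be divided into at most $3p_*/\ell$ intervals of length at most $\ell$. Keeping only pairs within the same interval, the Cauchy--Schwarz inequality gives
\begin{equation}
\int\frac{\phi_1\phi_2\,dp_1dp_2}{\max(|p_1-p_2|,2c)}\ge\frac{\ln(p_*/2c)}{3p_*}\left(\int_{-p_*}^{p_*}\phi\,dp\right)^2 .
\end{equation}

Let $\Psi=\int\phi\,dx\,dp/\pi N\le1$, and suppose $\Psi>0$. We choose $p_*^2=2K_1k_F^2/\Psi$ and $x_*=p_*/\omega$. By the energy bound, at most a fraction $\Psi/2$ of the atoms lies outside the box $|x|\le x_*$, $|p|\le p_*$. The integral of $\phi$ over the box is thus at least $\pi N\Psi/2$.

We may assume $\ln(p_*/2c)\ge\Lambda/2$, since the claim is trivial for bounded $\Lambda$. We apply the Cauchy--Schwarz inequality in $x$ and use $x_*p_*=2K_1N/\Psi$. Equation~(\ref{prod}) becomes
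\begin{equation}
\dot{\mathcal S}\ge\kappa N\left(\Lambda\Psi^3/K-K\right),
\end{equation}
which also holds for $\Psi=0$. Finally, $R^2\le\Psi$ by the Cauchy--Schwarz inequality and $|\bm s|\le\nu$. Integrating over time and using Eq.~(\ref{sbound}) proves the second inequality in Eq.~(\ref{lower}).

\section{Derivation of the decay curves}
\label{appD}

\emph{Uniform gas.} The secular field is $-g_2\bm S$ plus a $p$-independent field along $\bm e_z$. We remove the latter by a rotation, under which Eq.~(\ref{coll}) is covariant. This leaves $\dot{\bm s}=-g_2\bm S\times\bm s+\bm C_s$, where $\bm C_s$ is the collisional rate of change of $\bm s$. The density is conserved, so Eq.~(\ref{lip}) gives a unique global solution.

We first examine Eq.~(\ref{limit}). Since $f(2-f)\ge f^2$, we have $-K\kappa\Lambda r\le\bm e\cdot\bm G\le0$, and thus $fe^{-K\tau}\le r\le f$. The quantities $|\bar{\bm S}|$ and $\int r\,dp/2\pi$ have the same derivative and initial value, so they are equal and at least $k_F/K$. The equation for $r$ is polynomial in $r$ and $f$. Hence $r$ is a Lipschitz function of $f$ for $\tau\le\tau_*$, and $\bar w=(f+r\bm e\cdot\bm\sigma)/2$ satisfies $\var\bar w\le K$. With $\bar W=\bar w\otimes1$, Eqs.~(\ref{local}) and (\ref{lip}) give
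\begin{equation}
\label{cons}
\|C[W]-C_{\rm loc}(\bar W)\|_1\le Kg^2\left(\Lambda\|w-\bar w\|_1+k_F\right).
\end{equation}

A direct comparison of $\bm s$ with $r\bm e$ would produce a factor $e^{Kgnt}$ from the mean field. To avoid it, we compare $\bm s$ with a multiple of the true total spin and add a small correction. We define
\begin{equation}
\varrho=\frac r{|\bar{\bm S}|},\qquad\bm\Phi=\bm G-\partial_t(\varrho\bar{\bm S}),\qquad\bm\chi=-\frac{\bar{\bm S}\times\bm\Phi}{g_2|\bar{\bm S}|^2},\qquad\bm D=\bm S-\bar{\bm S},\qquad\bm y=\bm s-\varrho\bm S-\bm\chi,
\end{equation}
where $\bm G=\bm G(f,r\bm e)$. Equation~(\ref{limit}) implies $\bm\Phi\cdot\bm e=0$, so that $g_2\bar{\bm S}\times\bm\chi=\bm\Phi$. Substitution yields the exact equations
\begin{align}
\dot{\bm y}&=-g_2\bm S\times\bm y+(\bm C_s-\bm G)-\dot\varrho\bm D-\varrho\dot{\bm D}-g_2\bm D\times\bm\chi-\dot{\bm\chi},\nonumber\\
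\dot{\bm D}&=\int\frac{dp}{2\pi}\,(\bm C_s-\bm G).
\end{align}
The first term in $\dot{\bm y}$ does not change $|\bm y|$. For the others, we use $|\bm\Phi|\le Kg^2\Lambda f$, $|\dot{\bm\Phi}|\le Kg^4\Lambda^2f$ and $\Lambda^2\le k_F/c$. These give
\begin{equation}
\|\varrho\|_1=2\pi,\qquad\|\dot\varrho\|_1+\|g_2\bm\chi\|_1\le Kg^2\Lambda,\qquad\|\bm\chi\|_1\le\frac{Kk_F}\Lambda,\qquad\|\dot{\bm\chi}\|_1\le Kg^2k_F .
\end{equation}

Let $Z=\|\bm y\|_1+|\bm D|+\|\nu-f\|_1$. Since $\bm s-r\bm e=\bm y+\varrho\bm D+\bm\chi$, we have $\|w-\bar w\|_1\le K(Z+k_F/\Lambda)$. Using Eq.~(\ref{cons}) and $\Tr C_{\rm loc}=0$, we find
\begin{equation}
\dot Z\le Kg^2(\Lambda Z+k_F),\qquad Z(0)\le Kk_F/\Lambda .
\end{equation}
Gronwall's inequality gives $Z\le Kk_F/\Lambda$ for $\tau\le\tau_*$. This proves case (a).

\emph{Trapped gas.} In both limits of case (b), we can set $X'=X$ and $Y'=Y$. By cyclicity of the trace, $\Tr C=0$ at each point, so $\nu=f$ at all times. The density is then bounded by Eq.~(\ref{trapvar}). The mean-field and collision terms are consequently Lipschitz in the norm $\int dx\,\|\cdot\|_1$, and there is a unique global solution.

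In the frame rotating with the Zeeman field, conjugation with $\sigma_x$ is a symmetry of the equation. It leaves $\cT_0$ invariant, interchanges $\cT_{\pm\Delta}$, and preserves the form of the secular field. The initial state with $\cos\Theta=0$ has this symmetry. By uniqueness, $\bm s=s\,\bm e_x$ at all times, and the mean-field torque vanishes identically.

The function (\ref{closed}) solves $\partial_\tau r=-(b+r^2)r$, which is Eq.~(\ref{G}) with $s_z=0$. It depends on $x$ and $p$ only through $\varepsilon$, so $\partial_0r=0$. The corresponding Wigner function $\bar W$ therefore satisfies
\begin{equation}
(\partial_t+\partial_0)(W-\bar W)=C[W]-C_{\rm loc}(\bar W).
\end{equation}
The free motion preserves $Z=\int dx\,\|W-\bar W\|_1$, and $\var\bar W\le K\var f$. Equations~(\ref{local}), (\ref{lip}) and (\ref{trapvar}) give $\dot Z\le Kg^2(\Lambda Z+N)$ with $Z(0)=0$. Hence $Z\le KN/\Lambda$, which proves case (b).

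\emph{Finite density.} In case (b), the collision integral is a rate equation for the eigenvalues $(f\pm s)/2$. We evaluate the squared matrix elements of Eq.~(\ref{T32}) in the $\sigma_x$ basis. We sum them over $\Omega$ and all flavors, and divide by two to obtain the weight per flavor.
\begin{itemize}
\item A flip of two parallel pseudo-spins has weight $(2+\lambda)|d|^2/64$. Its gain minus loss is $-[s_1(\varphi_2+s_2^2)+s_2(\varphi_1+s_1^2)]/4$.
\item A flip of the first pseudo-spin alone has weight $\lambda|d|^2/64$. Its gain minus loss, summed over the second pseudo-spin, is $-s_1(\varphi_2-s_2^2)/2$.
\item The exchange of opposite pseudo-spins is antisymmetric in $p_1$ and $p_2$, and drops out after integration over $p_1$.
\end{itemize}
These terms enter $\dot s_1$ with the factor $(4/\pi)\int dk/|k|$. Adding them and inserting Eq.~(\ref{d2}) gives Eq.~(\ref{exact}).

At $T=0$ and $t=0$, the integral over $x$ and $p$ in Eq.~(\ref{exact}) is the overlap of two displaced Fermi seas. Hence
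\begin{equation}
-\dot R(0)=(2+\lambda)\kappa\int_0^{k_F}\frac{k^3\,\mathcal O(k/k_F)\,dk}{(k^2+g_0^2/4)(k^2+g_2^2/4)},\qquad\mathcal O(y)=\frac2\pi\left(\arccos y-y\sqrt{1-y^2}\right).
\end{equation}
Equation~(\ref{const}) follows from $\int_0^{k_F}k^3dk/(k^2+c^2)^2\simeq\ln(k_F/c)-\frac12$ and $\int_0^1[\mathcal O(y)-1]\,dy/y=-\ln2-\frac12$.

\begin{thebibliography}{99}
\bibitem{Ho1999} T.-L. Ho and S. Yip, Phys. Rev. Lett. \textbf{82}, 247 (1999).
\bibitem{Wu2003} C. Wu, J.-P. Hu, and S.-C. Zhang, Phys. Rev. Lett. \textbf{91}, 186402 (2003).
\bibitem{Krauser2014} J. S. Krauser, U. Ebling, N. Fl\"aschner, J. Heinze, K. Sengstock, M. Lewenstein, A. Eckardt, and C. Becker, Science \textbf{343}, 157 (2014).
\bibitem{Ebling2014} U. Ebling, J. S. Krauser, N. Fl\"aschner, K. Sengstock, C. Becker, M. Lewenstein, and A. Eckardt, Phys. Rev. X \textbf{4}, 021011 (2014).
\bibitem{Olshanii1998} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
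\bibitem{EE} U. Ebling and A. Eckardt, \emph{Spin relaxation in a one-dimensional large-spin degenerate Fermi gas}, arXiv:1612.02618.
\bibitem{Polini2007} M. Polini and G. Vignale, Phys. Rev. Lett. \textbf{98}, 266403 (2007).
\bibitem{Rainis2008} D. Rainis, M. Polini, M. P. Tosi, and G. Vignale, Phys. Rev. B \textbf{77}, 035113 (2008).
\bibitem{Fuerst2012} M. L. R. F\"urst, C. B. Mendl, and H. Spohn, Phys. Rev. E \textbf{86}, 031122 (2012).
\bibitem{Fuerst2015} M. L. R. F\"urst, M. Kotulla, C. B. Mendl, and H. Spohn, \emph{Quantum Boltzmann equation for spin-dependent reactions in the kinetic regime}, arXiv:1411.2576.
\bibitem{Suret2010} P. Suret, S. Randoux, H. R. Jauslin, and A. Picozzi, Phys. Rev. Lett. \textbf{104}, 054101 (2010).
\bibitem{Zanaglia2026} L. Zanaglia \emph{et al.}, \emph{Thermalization-induced self-polarization of temporally incoherent light: A nonequilibrium wave turbulence kinetic approach}, arXiv:2610.23061.
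\bibitem{Young2025} T. Young, J. Lloyd, and C. von Keyserlingk, \emph{Breakdown of Fermi's Golden Rule in 1d systems at non-zero temperature}, arXiv:2508.00254.
\bibitem{Landau1936} L. D. Landau, Phys. Z. Sowjetunion \textbf{10}, 154 (1936).
\bibitem{Boercker1979} D. B. Boercker and J. W. Dufty, Ann. Phys. (N.Y.) \textbf{119}, 43 (1979).
\bibitem{Deutsch2010} C. Deutsch \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 020401 (2010).
\end{thebibliography}

\end{document}
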